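\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The cone of integrable $t$-PushTASEPs]
{The cone of integrable multispecies $t$-PushTASEPs\\ with site-dependent capacities}
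\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer and Kuniba expressed the Markov matrix of the $n$-species $t$-PushTASEP on a ring as an alternating sum of derivatives of transfer matrices for $U_t(\widehat{sl}_{n+1})$. Allowing each site its own capacity, we determine all Markov matrices of the form $\sum_jG_j(x_j)$ that commute with these transfer matrices, where $G_j$ is an arbitrary matrix-valued function of the inhomogeneity $x_j$. They form an explicit polyhedral cone of dimension $2n$. Under a sharp condition, always valid at capacity one, the cone is generated by $n$ weighted alternating sums and their mirror images, and the Ayyer--Kuniba matrix is the first of these. We also prove an eigenvalue formula assumed in their work and their conjecture on particle conjugation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The multispecies $t$-PushTASEP is a Markov process on a ring in which the clock of a single site sets off a cascade of long jumps, each particle displacing a weaker one. The clock of site $j$ has rate $1/x_j$. At capacity one, its stationary distribution is governed by Macdonald polynomials at $q=1$ \cite{AMW24}.

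Its integrability was explained by Ayyer and Kuniba, first for capacity one \cite{AK25} and then for any constant capacity $l$ \cite{AK26}. Let $T^k(z)=T^k(z|x_1,\ldots,x_L)$, $0\le k\le n+1$, be the commuting transfer matrices whose auxiliary spaces are the antisymmetric tensor representations of $U_t(\widehat{sl}_{n+1})$. Their main theorem \cite[Th.~11]{AK26} gives the Markov matrix as
\begin{equation}\label{AK}
H_{n,l}=D_{\mm}^{-1}\sum_{k=0}^{n+1}(-1)^{k-1}\dot T^k(0)-\sum_{j=1}^L\frac1{x_j}\,\Id,
\end{equation}
where the dot is $d/dz$, and the scalar $D_\mm$ depends on the numbers $m_0,\ldots,m_n$ of particles of each species. This produces one Markov matrix from the commuting family. In this paper we find all those that are driven by the sites separately, for arbitrary capacities $l_1,\ldots,l_L$.

Put $K_h=m_0+\cdots+m_{h-1}$ and $\HH_k=\dot T^k(0)-\dot\Lambda^k(0)\Id$, with the explicit scalar $\Lambda^k(z)$ in \eqref{Lam}. Using the complete symmetric polynomials $\mathsf h_i$, define
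\begin{equation}\label{Hr}
H^{(r)}=\sum_{k=1}^{n-r}(-1)^{k-1}\,\mathsf h_{n-r-k}(1,t^{K_1},\ldots,t^{K_r})\,\HH_k
\qquad(0\le r<n).
\end{equation}
For $r=0$ all the weights equal $1$, and at constant capacity $H^{(0)}=D_\mm H_{n,l}$. Let $H^{(r)\vee}$ be the matrix obtained by reversing both the ring and the order of the species, and replacing $x_j$ by $t^{l_j}/x_j$.

Our first main result (Theorem~\ref{th:main}) is the following, for $0<t<1$. Every $H^{(r)}$ and $H^{(r)\vee}$ is a Markov matrix. A matrix $G=\sum_jG_j(x_j)$ commutes with the transfer matrices for all $x_1,\ldots,x_L>0$ if and only if, up to a scalar matrix,
\begin{equation}\label{cls}
G=\sum_{r=0}^{n-1}\bigl(\alpha_rH^{(r)}+\beta_rH^{(r)\vee}\bigr)
\end{equation}
with constants $\alpha_r,\beta_r$. Nothing is assumed about the functions $G_j$ or the moves they perform. The Markov property of \eqref{cls} amounts to finitely many explicit linear inequalities. These reduce to $\alpha_r,\beta_r\ge0$ precisely when
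\begin{equation}\label{cond0}
L>n\quad\text{and}\quad\min(m_0+m_1,\;m_{n-1}+m_n)>\min_j l_j,
\end{equation}
which is automatic at capacity one. Without \eqref{cond0} the cone can have more than $2n$ extreme rays (Example~\ref{ex:quad}), and we describe it by its inequalities only. Some restriction on the dependence on the $x_j$ is needed for such a result, since $\exp(H^{(0)})-\Id$ is also a commuting Markov matrix.

Our second main result (Theorem~\ref{th:stat}) concerns the stationary distribution shared by all these processes. The derivation of the matrix product formula in \cite[Sec.~7.1]{AK26} assumes that the eigenvalue of $T^k(z)$ on the matrix product state is $\Lambda^k(z)$ for every $k$. We prove this, extend the formula to site-dependent capacities, and prove the conjugation symmetry stated as \cite[Conj.~39]{AK26}.

Another PushTASEP with higher capacity was introduced in \cite[Sec.~12.5]{BW22} and studied on the ring in \cite[Sec.~6]{ANP23}. It was expected in \cite{AK26} to commute with \eqref{AK}. Remark~\ref{re:ANP} confirms this by writing it as a positive combination of $H^{(0)},\ldots,H^{(n-1)}$.

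Several of our tools have earlier sources. The paths of Section~\ref{ss:path} are those of \cite[Sec.~2.3]{AK26} with one more parameter. The generating function \eqref{TJ} is a layer transfer matrix of the kind studied in \cite{BS06,S05}. Merging of species and fusion of sites are standard for vertex models \cite{KRS81,BW22,ANP23}. The Newton expansion in Section~\ref{ss:cone} is akin to the canonical form of acyclic phase-type distributions \cite{C82,HZ06}.

The paper is arranged as follows. Section~\ref{sec:lap} introduces a one-parameter family of PushTASEPs. Section~\ref{sec:T} relates it to the transfer matrices. Section~\ref{sec:main} states and proves the classification. Section~\ref{sec:stat} treats the stationary distribution.

\section{$t$-PushTASEP with a random number of laps}\label{sec:lap}

\subsection{Preliminary}\label{ss:pre}

Fix $0<t<1$, $n\ge1$ and $L\ge2$. (For $t>1$, see Remark~\ref{re:t}.) Fix positive integers $l_1,\ldots,l_L$ and $\mm=(m_0,\ldots,m_n)$ with $\sum_jl_j=\sum_hm_h=N$. A \emph{configuration} $\sigma=(\sigma_1,\ldots,\sigma_L)$ consists of arrays $\sigma_j=(\sigma_{j,0},\ldots,\sigma_{j,n})$ of nonnegative integers such that $\sum_h\sigma_{j,h}=l_j$ and $\sum_j\sigma_j=\mm$. Here $\sigma_{j,h}$ counts the particles of species $h$ at site $j$, and vacancies are particles of species $0$. Let $\V$ be the complex vector space with basis $\{|\sigma\rangle\}$. A \emph{Markov matrix} has nonnegative off-diagonal entries and zero column sums.

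For a set $J$ of sites, write $\sigma_J=\sum_{j\in J}\sigma_j$ and $l_J=\sum_{j\in J}l_j$. The unit arrays are $\ee_0,\ldots,\ee_n$. For an array $c$, let $c_{<h}$ and $c_{>h}$ be the obvious partial sums. With $K_h=m_{<h}$, so that $K_0=0$, set
\[
s(c)=\sum_{h=0}^nhc_h,\qquad
\mu(c;u)=\prod_{h=0}^n(1-ut^{K_h+c_h}),\qquad
\Delta(u)=\prod_{h=1}^n(1-ut^{K_h}).
\]
If $0\le c\le\mm$ entrywise, then $K_h+c_h$ is weakly increasing in $h$, so the polynomial $\mu(c;u)$ determines $c$. We fix $u_0$ such that the numbers $\mu(c;u_0)$, $0\le c\le\mm$, are distinct.

An \emph{exchange} swaps two particles of different species at different sites. It is an exchange \emph{out of $o$} if the larger particle starts at site $o$. We use two elementary facts.
\begin{itemize}
\item[(C1)] Any two configurations are connected by exchanges. If they agree at a site, the exchanges can be chosen to avoid that site.
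\item[(C2)] Let $b_0,\ldots,b_{q-1}\ge1$ and $b_q\ge0$. The integer arrays $(c_0,\ldots,c_q)$ with $0\le c_h\le b_h$ and a given sum are connected by the steps $c\to c-\ee_h+\ee_{h-1}$ and their inverses.
\end{itemize}
The first holds because transpositions generate a symmetric group. For the second, the steps lower $s(c)$ and can only terminate at the array that is filled from the bottom.

\subsection{Definition of the process}\label{ss:def}

Let $0<u<1$. For a site $o$, consider the following random move. A carrier holds one particle, its \emph{load}, which is initially a dummy of species $\infty$. When the carrier \emph{visits} a site, each particle there is marked afresh, independently with probability $1-t$. The load is then swapped with a smallest marked particle, provided that this is smaller than the load.

The carrier first visits $o$. If the load is still the dummy, the move ends. Otherwise the carrier visits $o+1,o+2,\ldots$ cyclically. At every return to $o$, with probability $u$ it visits $o$ and goes on, and with probability $1-u$ it swaps its load with the dummy and the move ends.

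Let $Y_o(u)$ be the matrix of transition probabilities of this move. Performing it at rate $1/x_o$ for each $o$ gives a process with Markov matrix $\sum_ox_o^{-1}(Y_o(u)-\Id)$.

\subsection{Transition rates in terms of paths}\label{ss:path}

A \emph{path from $o$} on $\sigma$ is a sequence of sites $P=(p_{n+1},p_n,\ldots,p_0)$ with $p_{n+1}=p_0=o$, such that $\sigma_{p_{h+1},h}\ge1$ whenever $p_h\ne p_{h+1}$. In that case we call $h$ \emph{moving}, and otherwise \emph{resting}. The path transforms $\sigma$ into $\sigma^P$ by sending a particle of species $h$ from $p_{h+1}$ to $p_h$ for each moving $h$. Distinct paths from $o$ give distinct $\sigma^P$.

The \emph{depth} $d(P)$ is the number of $h$ with $p_h<p_{h+1}$. It is the winding number of $P$ when all jumps are made to the right. Set
\begin{equation}\label{wt}
\begin{split}
f_P(u)&=u^{d(P)}\prod_{h\text{ resting}}(1-ut^{K_h+\sigma_{p_h,h}}),\\
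\wt(P)&=f_P(u)\prod_{h\text{ moving}}(1-t^{\sigma_{p_{h+1},h}})\,t^{\sum_{j\in[p_{h+1},p_h)}\sigma_{j,<h}},
\end{split}
\end{equation}
where the intervals are cyclic. Define
\begin{equation}\label{MH}
M_o(u)|\sigma\rangle=\sum_{P\text{ from }o}\wt(P)\,|\sigma^P\rangle,
\qquad
H_o(u)=M_o(u)-(1-ut^{l_o})\Delta(u)\Id .
\end{equation}

\begin{proposition}\label{pr:lap}
For $0<u<1$ we have $H_o(u)=u\Delta(u)(Y_o(u)-\Id)$.
\end{proposition}

\begin{proof}
The load only decreases, so the particles smaller than the load are always at their initial positions. Hence a carrier with load larger than $h$ picks up $h$ at site $p$ with probability $t^{\sigma_{p,<h}}(1-t^{\sigma_{p,h}})$. A carrier with load $h$ keeps it at site $j$ with probability $t^{\sigma_{j,<h}}$. Give weight $u$ to every return to $o$, and correct the last return by an overall factor $(1-u)/u$. A full lap with load $h$ then has weight $ut^{K_h}$.

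Fix the resulting path and sum over the numbers of laps. A moving $h$ contributes its factor in \eqref{wt} divided by $1-ut^{K_h}$, and the remaining returns contribute $u^{d(P)}$. A resting $h$ is either never picked up, or is picked up at $p=p_h$ and dropped there after at least one lap. It contributes
\[
1+(1-t^{\sigma_{p,h}})\frac{ut^{K_h}}{1-ut^{K_h}}=\frac{1-ut^{K_h+\sigma_{p,h}}}{1-ut^{K_h}}.
\]
The term in which nothing is picked up must be replaced by its true probability $t^{l_o}$. Therefore
\[
Y_o(u)=\frac{1-u}{u}\Bigl(\frac{M_o(u)}{(1-u)\Delta(u)}-\Id\Bigr)+t^{l_o}\Id,
\]
which is the claim.
\end{proof}

In particular, $H_o(u)$ has zero column sums. A nonconstant path has $d(P)\ge1$ and at least $d(P)+1$ moving species. Thus all entries of $H_o(u)$ lie in the space
\[
\PP=\C u\oplus\C u^2\oplus\cdots\oplus\C u^n .
\]
Let $B_o$ be the coefficient of $u$ in $H_o(u)$. By \eqref{wt}, it is a Markov matrix in which every exchange out of $o$ has positive rate. Its diagonal entry at $\sigma$ is a constant minus $\tau(\sigma_o)$, where $\tau(c)=\sum_ht^{K_h+c_h}$.

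\subsection{Merging species and sites}

Primes refer to the merged system. We allow it to have $n=0$, in which case it has a single configuration.

\begin{lemma}\label{le:merge}
\textup{(a)} If $\kappa:\V\to\V'$ identifies the species $h-1$ and $h$, then
$\kappa H_o(u)=(1-ut^{K_h})H'_o(u)\kappa$.

\textup{(b)} If $\rho:\V\to\V'$ merges the sites $j$ and $j+1$ into one site, named $j$, then
\[
\rho H_o(u)=H'_o(u)\rho\quad(o\ne j,j+1),\qquad
\rho\bigl(H_j(u)+t^{l_j}H_{j+1}(u)\bigr)=H'_j(u)\rho .
\]
\end{lemma}

\begin{proof}
By polynomiality we may take $0<u<1$ and use Proposition~\ref{pr:lap}. A visit replaces the load by the minimum of the load and the marked species. This commutes with the identification in (a), so $\kappa Y_o=Y'_o\kappa$. Moreover $\Delta(u)=(1-ut^{K_h})\Delta'(u)$.

Consecutive visits to $j$ and $j+1$ act on the load and on $\sigma_j+\sigma_{j+1}$ as one visit to the merged site. This gives the first identity in (b). Now start the carrier at the merged site. If its first visit marks a particle belonging to $j$, the move is the image of the move from $j$. With probability $t^{l_j}$ it marks no such particle. Then the move from $j$ does nothing, whereas the merged move is the image of the move from $j+1$. Here we use that the last visit to $j$, just before unloading at $j+1$, does not affect the final value of $\sigma_j+\sigma_{j+1}$. Hence $Y'_j\rho=\rho(Y_j-t^{l_j}\Id+t^{l_j}Y_{j+1})$.
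\end{proof}

\section{Transfer matrices $T^k(z)$}\label{sec:T}

\subsection{Definition}

Let $i,a\in\{0,1\}^{n+1}$ have sum $k$, and let $c,b\in\mathbb Z_{\ge0}^{n+1}$ have sum $l$. The elements of the $R$-matrix in \cite[Prop.~9]{AK26} can be written as
\begin{equation}\label{S}
\begin{split}
S^k_{\;l}(z)^{a,b}_{i,c}&=\sum_\epsilon\bigl((-1)^{k+1}z\bigr)^{\epsilon_0}\prod_{h=0}^nW_h,\\
W_h&=t^{a_hc_{<h}}\times
\begin{cases}
1-t^{c_h}&\text{if }(i_h,a_h)=(0,1),\\
-t^{c_h}&\text{if }i_h=a_h=\epsilon_h=1,\\
1&\text{otherwise}.
\end{cases}
\end{split}
\end{equation}
The sum is over $(\epsilon_0,\ldots,\epsilon_{n+1})\in\{0,1\}^{n+2}$ satisfying
\begin{equation}\label{cons}
\epsilon_0=\epsilon_{n+1},\qquad b_h-c_h=i_h-a_h=\epsilon_h-\epsilon_{h+1}\quad(0\le h\le n).
\end{equation}
Indeed, the indices $r_1<r_2<\cdots$ of that proposition are the $h$ with $\epsilon_h\ne\epsilon_{h+1}$, and $\epsilon_0=0,1$ give its formulas for $S(0)$ and $\dot S(0)$, respectively. The transfer matrix is
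\[
\langle\sigma'|T^k(z)|\sigma\rangle=\sum_{a^{(1)},\ldots,a^{(L)}}\;\prod_{j=1}^L
S^k_{\;l_j}(z/x_j)^{a^{(j+1)},\sigma'_j}_{a^{(j)},\sigma_j}
\qquad(a^{(L+1)}=a^{(1)}).
\]
The matrices \eqref{S} satisfy the Yang--Baxter equation \cite[Chap.~11]{K22}, \cite[Sec.~3]{AK26}. Its factor acting on the two auxiliary spaces does not depend on $l$. Hence the usual argument gives, for any capacities,
\begin{equation}\label{com}
[T^k(z),T^{k'}(z')]=0\qquad(0\le k,k'\le n+1).
\end{equation}

Define matrices $\TT_J(u)$, independent of $z$ and $x=(x_1,\ldots,x_L)$, and scalars $\Lambda^k(z)$ by
\begin{align}
\sum_{k=0}^{n+1}(-u)^kT^k(z)&=\sum_{J\subseteq\{1,\ldots,L\}}\TT_J(u)\prod_{j\in J}\Bigl(-\frac z{x_j}\Bigr),\label{TJ}\\
\sum_{k=0}^{n+1}(-u)^k\Lambda^k(z)&=\Delta(u)\Bigl(\prod_{j=1}^L\Bigl(1-\frac z{x_j}\Bigr)-u\prod_{j=1}^L\Bigl(1-\frac{t^{l_j}z}{x_j}\Bigr)\Bigr).\label{Lam}
\end{align}

\subsection{Basic properties}

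Draw a toroidal grid with columns $1,\ldots,L$ and rows $0,\ldots,n$ from bottom to top. At the vertex in row $h$ of a column, place $i_h,a_h,\epsilon_{h+1},\epsilon_h$ on the left, right, upper and lower edges. By \eqref{cons}, the edges with value $1$ form lines running right and down. The matrix $\TT_J(u)$ is the sum over those \emph{diagrams} in which $\epsilon_0=1$ exactly in the columns of $J$. Every horizontal cut of such a diagram meets $|J|$ lines, and every vertical cut meets the same number $k$ of lines. The weight of the diagram is
\begin{equation}\label{dw}
u^k(-1)^{k(1+|J|)}\prod_{\text{vertices}}W_h .
\end{equation}

\begin{lemma}\label{le:T}
\textup{(a)} $\langle\sigma|\TT_J(u)|\sigma\rangle=\mu(\sigma_J;u)$.

\textup{(b)} Suppose $\langle\sigma'|\TT_J(u)|\sigma\rangle\ne0$ and $\sigma'_j\ne\sigma_j$. Then $s(\sigma'_j)<s(\sigma_j)$ if $j\in J$, and $s(\sigma'_j)>s(\sigma_j)$ if $j\notin J$. In particular, off-diagonal entries strictly lower $s(\sigma_J)$.

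\textup{(c)} $\TT_{\{o\}}(u)=M_o(u)$.
\end{lemma}

\begin{proof}
(a) All lines are straight. Each row contains either no horizontal line or a full loop, and the loop in row $h$ contributes $-ut^{K_h+\sigma_{J,h}}$ to \eqref{dw}.

(b) By \eqref{cons}, $s(b)-s(c)=\sum_{h=1}^n(\epsilon_h-\epsilon_0)$. For the last assertion, note that $\sum_js(\sigma_j)$ is conserved.

(c) Let $p_h$ be the unique column with $\epsilon_h=1$. If $p_h\ne p_{h+1}$, row $h$ contains just a segment from $p_{h+1}$ to $p_h$. It gives the factor of a moving species in \eqref{wt}, times $u$ if it passes from column $L$ to column $1$. If $p_h=p_{h+1}$, the row is empty or contains a full loop. These two options give $1-ut^{K_h+\sigma_{p_h,h}}$.
\end{proof}

Recall that $\HH_k=\dot T^k(0)-\dot\Lambda^k(0)\Id$. Taking the coefficient of $z$ in \eqref{TJ} and \eqref{Lam}, we obtain
\begin{equation}\label{Hu}
H(u):=\sum_{o=1}^L\frac{H_o(u)}{x_o}=\sum_{k=1}^{n}(-1)^{k-1}u^k\HH_k,
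\qquad \HH_0=\HH_{n+1}=0 .
\end{equation}
At constant capacity, \cite[Sec.~2.3]{AK26} describes $H_{n,l}$ as $\sum_ox_o^{-1}(M_o(1)/D_\mm-\Id)$ with $D_\mm=(1-t^l)\Delta(1)$. Thus the case $u=1$ of \eqref{Hu} is \eqref{AK}.

\subsection{Two symmetries}

The \emph{mirror system} has the same configurations, but the direction of the ring and the order of the species are reversed, and its inhomogeneities are $x_j^\vee=t^{l_j}/x_j$. We mark its objects by $\vee$ and regard its matrices as acting on $\V$. Separately, let $C$ be the relabeling $h\mapsto n-h$, which maps $\V$ to the space with multiplicities $\widehat\mm=(m_n,\ldots,m_0)$.

\begin{lemma}\label{le:sym}
With $J^c$ the complement of $J$, we have
\begin{align}
\TT_J(u)&=(-u)^{n+1}t^{l_J+K_1+\cdots+K_n}\,\TT^\vee_{J^c}(t^{-N}u^{-1}),\label{mir}\\
T^k(z|x;t)&=t^{kN}\prod_{j=1}^L\Bigl(-\frac z{x_j}\Bigr)\;C^{-1}T^k(z^{-1}|x^{-1};t^{-1})\,C.\label{conj}
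\end{align}
In particular, the transfer matrices of the system and those of its mirror span the same space.
\end{lemma}

\begin{proof}
For \eqref{mir}, replace every edge value $e$ by $1-e$ and rotate the diagram by $180^\circ$. This gives a diagram for $\TT^\vee_{J^c}$ with $k'=n+1-k$ in place of $k$. It has the same transition and the same factors $1-t^{c_h}$. The factors $-t^{c_h}$ move from the full vertices of the original diagram to its empty vertices. The quantity $i_h+\epsilon_{h+1}-1$ is $1$ at full vertices, $-1$ at empty ones, and $0$ elsewhere. Its sum over the grid is $k|J|-k'|J^c|$, so the total signs in \eqref{dw} differ by $(-1)^{k+k'}=(-1)^{n+1}$.

In column $j$, with $c=\sigma_j$, the exponent of $t$ exceeds its mirror counterpart by
\[
\sum_hc_h\bigl(a_{>h}-(h-i_{<h})+i_h+\epsilon_{h+1}-1\bigr)=l_j(k+\epsilon_0-1)-s(c),
\]
because $a_{>h}+\epsilon_{h+1}=i_{>h}+\epsilon_0$. The sum over $j$ is $l_J+K_1+\cdots+K_n-Nk'$. This proves \eqref{mir}. The last assertion follows on multiplying \eqref{mir} by $\prod_{j\in J}x_j^{-1}$ and summing over the $J$ of a given size.

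For \eqref{conj}, reverse the arrays in \eqref{S}, invert $t$ and $z$, and replace $\epsilon_h$ by $1-\epsilon_{n+1-h}$. The ratio of the old vertex weight to the new one is $-t^l$ if $a_h=1$, in each of the three cases, and is $1$ if $a_h=0$. The ratio of the prefactors is $(-1)^{k+1}z$. So the ratio of the matrix elements is $-zt^{kl}$.
\end{proof}

We write $\widetilde M_i(u)=\TT_{\{i\}^c}(u)$. By \eqref{mir}, it has a nonzero entry for every exchange that brings the larger particle to site $i$.

\section{All site-driven Markov matrices from transfer matrices}\label{sec:main}

For a linear functional $\varphi$ on $\PP$, applied to matrices entrywise, put
\[
H_\varphi=\varphi(H(u))=\sum_{k=1}^n(-1)^{k-1}\varphi(u^k)\HH_k .
\]
Let $\CC$ be the polyhedral cone of functionals defined by
\begin{equation}\label{ineq}
\varphi(f_P)\ge0\quad\text{for every nonconstant path $P$ on every configuration},
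\end{equation}
with $f_P$ as in \eqref{wt}. For $0\le r<n$, set
\[
\varphi_r(u^k)=\mathsf h_{n-r-k}(t^{K_0},\ldots,t^{K_r}),\qquad
\nu_r(u)=u^{n-r}\prod_{h=0}^{r-1}(1-ut^{K_h}),
\]
where $\mathsf h_i=0$ for $i<0$. Then $H_{\varphi_r}$ is the matrix $H^{(r)}$ in \eqref{Hr}.

\begin{theorem}\label{th:main}
Let $G(x)=\sum_{j=1}^LG_j(x_j)$, where $G_j:(0,\infty)\to\End(\V)$ are arbitrary functions.
\begin{itemize}
\item[(i)] $G(x)$ commutes with $T^k(z|x)$ for all $k,z,x$ if and only if
\[
G(x)=H_\varphi+H^\vee_\psi+\gamma(x)\Id
\]
for a scalar function $\gamma$ and functionals $\varphi,\psi$ independent of $x$. These are unique.
\item[(ii)] Such a $G(x)$ is a Markov matrix for all $x$ if and only if $\gamma=0$, $\varphi\in\CC$ and $\psi\in\CC^\vee$.
\item[(iii)] The functionals $\varphi_0,\ldots,\varphi_{n-1}$ form the basis dual to $\nu_0,\ldots,\nu_{n-1}$ and belong to $\CC$. For a nonconstant path $P$ from $o$, the transition $\sigma\to\sigma^P$ has positive rate in $H^{(r)}$ if and only if $d(P)\le n-r$ and $\sigma^P_o$ contains a species $\le r$.
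\item[(iv)] The cone $\CC$ is generated by $\varphi_0,\ldots,\varphi_{n-1}$ if and only if
\begin{equation}\label{cond}
L>n\quad\text{and}\quad m_{n-1}+m_n>\min_jl_j .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{cond0} combines \eqref{cond} with its mirror version.

\begin{example}\label{ex:quad}
For $n=3$, the Markov matrices \eqref{Hr} are
\[
H^{(0)}=\HH_1-\HH_2+\HH_3,\qquad H^{(1)}=(1+t^{m_0})\HH_1-\HH_2,\qquad H^{(2)}=\HH_1 .
\]
Take $L=l_1=l_2=2$ and $\mm=(1,1,1,1)$, so that \eqref{cond} fails. The polynomials $f_P$ are $u^2$ and $f_{ab}=u(1-ut^a)(1-ut^b)$ with $ab=02,11,04,13,22,24,33$. Each $f_{ab}$ is one of $f_{02},f_{04},f_{24}$ plus a nonnegative multiple of $u^2$. The only linear relation among these four generators is
\[
t^2f_{02}+f_{24}=(1+t^2)\bigl(f_{04}+(1-t^2)^2u^2\bigr).
\]
Hence $\CC$ is a three-dimensional cone with four facets and four extreme rays.
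\end{example}

\begin{remark}\label{re:ANP}
In our notation, the process of \cite[Def.~6.1]{ANP23} runs as follows. A particle $h\ge1$ leaves site $o$ at rate $x_o^{-1}t^{\sigma_{o,<h}}(1-t^{\sigma_{o,h}})$. An active particle reaching a site in state $c$ displaces a smaller species $h'$ with probability $t^{c_{<h'}}(1-t^{c_{h'}})$, and otherwise moves on. The update ends when a vacancy is filled.

During the update, site $o$ has one extra vacancy, which is marked with probability $1-t$ at each return. This is therefore the process of Section~\ref{ss:def} with $u=t$. By Theorem~\ref{th:main}(iii), its Markov matrix is
\[
\frac{H(t)}{t\Delta(t)}=\frac1{t\Delta(t)}\sum_{r=0}^{n-1}\nu_r(t)H^{(r)},\qquad \nu_r(t)>0 .
\]
It commutes with \eqref{AK}, and is not proportional to it if $n\ge2$. If the vacated slot is declared unavailable, one obtains $u=1$ instead. The equivalence at capacity one mentioned in \cite[Sec.~1]{AK25} holds with that convention.
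\end{remark}

\begin{remark}\label{re:t}
The form $\sum_jG_j(x_j)$ is preserved by $x\mapsto x^{-1}$. By \eqref{conj}, Theorem~\ref{th:main} for $(\widehat\mm,t^{-1})$ therefore gives the classification for $t>1$ as well.
\end{remark}

We prove (iii) and (iv) first. For (i), we solve the problem on two sites by induction on $n$, and then reduce the general case to two sites.

\subsection{The cone $\CC$}\label{ss:cone}

Put $w_h=t^{K_h}$, so that $w_0>w_1>\cdots>w_n>0$. For $f\in\PP$, let $\tilde f(v)=v^nf(1/v)$. Then $\tilde\nu_r=\prod_{h<r}(v-w_h)$. The divided difference of $v^{n-k}$ at $w_0,\ldots,w_r$ is $\varphi_r(u^k)$. Hence Newton's interpolation formula reads $f=\sum_r\varphi_r(f)\nu_r$, and the two bases are dual.

Let $P$ be a nonconstant path from $o$, and let $D=n-d(P)$. By \eqref{wt},
\[
\tilde f_P=\prod_{i=0}^{D-1}(v-\lambda_i),\qquad \lambda_0\ge\lambda_1\ge\cdots\ge0,
\]
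where we list the numbers $t^{K_h+\sigma_{p_h,h}}$ for resting $h$ in increasing order of $h$, followed by zeros. Clearly $\lambda_i\le w_i$. Multiply the factors in order, using
\begin{equation}\label{newt}
(v-\lambda_i)\tilde\nu_r=\tilde\nu_{r+1}+(w_r-\lambda_i)\tilde\nu_r .
\end{equation}
When $v-\lambda_i$ is applied, only indices $r\le i$ are present, so $w_r\ge w_i\ge\lambda_i$. Thus $\varphi_r(f_P)\ge0$, that is, $\varphi_r\in\CC$.

Let $q$ be the smallest species in $\sigma^P_o$. The smallest moving species arrives at $o$, so every $h<q$ rests at $o$ and has $\sigma_{o,h}=0$. Hence $q\le D$ and $\lambda_i=w_i$ for $i<q$. The species $q$ either moves, or rests at $o$ with $\sigma_{o,q}\ge1$. Hence $\lambda_i<w_q$ for $i\ge q$. By \eqref{newt}, $\varphi_r(f_P)>0$ exactly when $q\le r\le D$. The site $o$ is determined by the transition, by Lemma~\ref{le:T}(b). This proves (iii).

By duality of polyhedral cones, $\CC$ is generated by the $\varphi_r$ if and only if the $f_P$ generate the same cone as the $\nu_r$. This holds if and only if every $\nu_r$ occurs among the $f_P$. By the above, $f_P=\nu_r$ means $q=D=r$.

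If $\nu_0$ occurs, then $d(P)=n$. The cyclic sequence $p_n,\ldots,p_0$ then decreases strictly at all steps but one, so $L>n$. If $\nu_{n-1}$ occurs, then $\sigma^P_o$ contains only the species $n-1$ and $n$, and a particle $n$ has left $o$. So $m_{n-1}+m_n>l_o$.

Conversely, assume \eqref{cond} and choose $o$ with $l_o$ minimal. Given $r$, put one particle $h$ at site $o-(n-h)$ modulo $L$ for each $r\le h\le n$. Fill up site $o$ with the species $n-1$ and $n$, and place the other particles arbitrarily. The path that moves each $h>r$ back by one site and moves $r$ to $o$ has $q=D=r$. This proves (iv).

\subsection{Triangularity}

Consider spaces $V=\bigoplus_cV_c$ graded by arrays $0\le c\le\mm$. Call a linear map \emph{lowering} if it sends grade $c$ into the sum of grade $c$ and the grades $c'$ with $s(c')<s(c)$. Define \emph{raising} by the opposite inequality. Let $\overline Z$ be the grade-preserving part of $Z$. For two lowering maps, or two raising maps, $\overline{ZZ'}=\overline Z\,\overline{Z'}$.

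\begin{lemma}\label{le:tri}
Let $R\in\End(V)$ and $R'\in\End(V')$ be lowering, with $\overline R$ and $\overline{R'}$ equal to $\mu(c;u_0)$ on grade $c$. Then $R$ is diagonalizable. Any $Z:V\to V'$ with $R'Z=ZR$ is lowering and is determined by $\overline Z$. If $R'=R$ and $\overline Z$ is scalar on each grade, then $Z$ is a polynomial in $R$.
\end{lemma}

\begin{proof}
The map $R-\mu(c;u_0)$ is invertible on $\bigoplus_{s(c')<s(c)}V_{c'}$. So each $v\in V_c$ can be completed by lower terms to a unique eigenvector $Ev$. Then $E$ is lowering, $\overline E=\Id$ and $R=E\overline RE^{-1}$. The same holds for $R'$. Since the $\mu(c;u_0)$ are distinct, $E'^{-1}ZE$ preserves the grading and therefore equals $\overline Z$. All claims follow.
\end{proof}

By Lemma~\ref{le:T}, this applies to $R=\TT_J(u_0)$ when $\V$ is graded by $\sigma_J$. In particular, for the grading by $\sigma_i$,
\begin{equation}\label{updown}
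[Z,M_i(u_0)]=0\ \Rightarrow\ Z\text{ is lowering},\qquad
[Z,\widetilde M_i(u_0)]=0\ \Rightarrow\ Z\text{ is raising}.
\end{equation}

Let $\Al_j=\C[M_j(u_0)]$. An element $Z\in\Al_j$ is diagonalizable, and its off-diagonal entries strictly lower $s(\sigma_j)$. Its diagonal is a function $\zeta(\sigma_j)$, which determines $Z$. The coefficient of $x_j^{-2}$ in $[H(u),H(u_0)]=0$ shows that $H_j(u)$ commutes with $M_j(u_0)$. Hence $H_j(u)$ and $B_j$ belong to $\Al_j$.

Suppose that $\sigma'$ is obtained from $\sigma$ by an exchange out of $j$ of two \emph{consecutive} species. Then $s(\sigma_j)$ drops by exactly one. For $Z\in\Al_j$, the $(\sigma',\sigma)$ entry of $[Z,B_j]=0$ therefore involves no intermediate configuration. Since $\langle\sigma'|B_j|\sigma\rangle>0$, we obtain
\begin{equation}\label{cover}
\langle\sigma'|Z|\sigma\rangle=0\quad\Longrightarrow\quad\zeta(\sigma'_j)=\zeta(\sigma_j).
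\end{equation}

\subsection{The case of two sites}

\begin{proposition}\label{pr:two}
Let $L=2$. Suppose that $y_1G_1+y_2G_2$ commutes with $y_1H_1(u)+y_2H_2(u)$ for all $y\in\C^2$ and all $u$. Then there is a functional $\varphi$ such that $G_j-\varphi(H_j(u))$ is scalar for $j=1,2$.
\end{proposition}

\begin{proof}
Identify a configuration with $c=\sigma_1$. Each $M_j(u_0)$ has simple spectrum, so $G_j\in\Al_j$. We use induction on $n$, the case $n=0$ being trivial.

Let $\kappa$ merge the species $n-1$ and $n$, and put $U=\ker\kappa$. By Lemma~\ref{le:merge}(a), $\Al_1$ and $\Al_2$ preserve $U$. Thus $G_1,G_2$ descend to the merged system, where they satisfy the same hypothesis. Let $\varphi'$ be the functional given by induction, and choose $\varphi$ with $\varphi((1-ut^{K_n})f)=\varphi'(f)$ for all $f\in\PP'$. After subtracting $\varphi(H_j(u))$ and a scalar from $G_j$, we may assume $G_j\V\subseteq U$.

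Put $F_j=H_j(t^{-K_n})=M_j(t^{-K_n})$. Then $F_j\V\subseteq U$ by Lemma~\ref{le:merge}(a). It suffices to find one constant $\chi$ with $G_j=\chi F_j$ for $j=1,2$.

\smallskip
\emph{Step 1: $F(y)=y_1F_1+y_2F_2$ maps $\V$ onto $U$ for every $y\ne0$.}
Let $\V_p$ be the span of the $|c\rangle$ with $c_n=p$. Let $\Sigma_p$ be the set of configurations with $c_n=p\ge1$ and $c_{n-1}<m_{n-1}$. Then $U$ is the direct sum of the spaces $U_p=U\cap(\V_p+\V_{p-1})$, and $U_p$ has the basis
\[
v_c=|c\rangle-|c-\ee_n+\ee_{n-1}\rangle\qquad(c\in\Sigma_p).
\]
A path from site $1$ lowers $c_n$ by $0$ or $1$. Thus $F_1\V_p\subseteq U_p$, and
\begin{equation}\label{Fv}
F_1|c\rangle=\sum_{c'\in\Sigma_p}\langle c'|F_1|c\rangle\,v_{c'}\qquad(c_n=p).
\end{equation}
The matrix $(\langle c'|F_1|c\rangle)_{c',c\in\Sigma_p}$ is triangular. Its diagonal entries $\mu(c;t^{-K_n})$ are nonzero, because $K_h+c_h<K_n$ for $h<n$ and $K_n+c_n>K_n$. Hence $F_1\V_p=U_p$. Interchanging the two sites gives $F_2\V_{p-1}=U_p$, which settles the case $y_1=0$. If $y_1\ne0$, then $F(y)\V_p$ lies in $U_p\oplus U_{p+1}$ and projects onto $U_p$. The claim follows by descending induction on $p$.

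\smallskip
\emph{Step 2: $G_j=XF_j$ for a single $X\in\End(U)$.}
Each $F_j$ is diagonalizable with image $U$, so $F_j|_U$ is invertible. With $G(y)=y_1G_1+y_2G_2$, the matrix
\[
X(y)=(F(y)|_U)^{-1}\,G(y)|_U
\]
is therefore a rational function on the projective line. Since $F(y)$ and $G(y)$ commute and take values in $U$, we have $X(y)F(y)=G(y)$ on all of $\V$. By Step 1, the map $F(y):\V\to U$ has a regular right inverse near every point of the projective line. Hence $X(y)$ has no pole, and is a constant $X$.

\smallskip
\emph{Step 3: $X$ is scalar on each $U_p$.}
Taking $y=(1,0)$ shows that $X$ is the restriction of an element of $\Al_1$. So $Xv_c$ is a combination of $v_c$ and of the $v_{c'}$ with $s(c')<s(c)$. Taking $y=(0,1)$ shows that $X$ is also the restriction of an element of $\Al_2$. So $Xv_c$ involves only the $v_{c'}$ with $s(c')\ge s(c)$. Hence $Xv_c=\chi(c)v_c$ for some numbers $\chi(c)$.

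By \eqref{Fv}, $\langle c'|G_1|c\rangle=\chi(c')\langle c'|F_1|c\rangle$ for $c,c'\in\Sigma_p$. Suppose further that $c'=c-\ee_h+\ee_{h-1}$ with $h<n$. The element $G_1-\chi(c')F_1$ of $\Al_1$ has zero entries at $(c',c')$ and $(c',c)$. By \eqref{cover}, its entry at $(c,c)$ also vanishes, so $\chi(c)=\chi(c')$. Apply (C2) to $(c_0,\ldots,c_{n-1})$ with the bounds $m_0,\ldots,m_{n-2},m_{n-1}-1$. It shows that $\chi$ is constant on $\Sigma_p$.

\smallskip
\emph{Step 4: $X$ is scalar.}
Write $c\le c'$ if $c$ is obtained from $c'$ by successive exchanges out of site $1$. This partial order has a greatest element $c^\top$, in which site $1$ holds the $l_1$ largest particles. The vector $F_1|c^\top\rangle$ lies in a single $U_p$. So there is a constant $\chi$ such that $Z=G_1-\chi F_1\in\Al_1$ annihilates $|c^\top\rangle$.

On two sites, every path from site $1$ is a succession of exchanges out of site $1$. Thus $M_1(u_0)$ is triangular for this order. For each $c$ it has a left eigenvector $\xi$ with $\xi(c)=1$, supported on the $c'\ge c$. This is an eigenvector of all of $\Al_1$. The eigenvalue equation for $B_1$ reads
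\begin{equation}\label{xi}
\bigl(\tau(c')-\tau(c)\bigr)\xi(c')=\sum_{c\le c''<c'}\xi(c'')\langle c''|B_1|c'\rangle .
\end{equation}
An exchange of species $h>h'$ out of site $1$, applied to a state $b$, lowers $\tau$ by
\[
(1-t)\bigl(t^{K_{h'}+b_{h'}}-t^{K_h+b_h-1}\bigr).
\]
This is positive, since $b_{h'}<m_{h'}$ and $b_h\ge1$. Induction in \eqref{xi} now gives $\xi(c')>0$ for all $c'\ge c$. In particular $\xi(c^\top)>0$.

If $\zeta$ denotes the diagonal of $Z$, then $0=\xi Z|c^\top\rangle=\zeta(c)\xi(c^\top)$. As $c$ was arbitrary, $Z=0$. Since $F_1$ maps onto $U$, we conclude that $X=\chi\Id$ and $G_2=\chi F_2$.
\end{proof}

\subsection{Reduction to two sites}

\begin{proposition}\label{pr:lin}
Let $G_1,\ldots,G_L$ be constant matrices such that $\sum_jx_j^{-1}G_j$ commutes with $T^k(z|x)$ for all $k,z,x$. Then there is a functional $\varphi$ such that $G_j-\varphi(H_j(u))$ is scalar for every $j$.
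\end{proposition}

\begin{proof}
The commutation relations are polynomial identities in $y_j=1/x_j$.

\smallskip
\emph{Step 1: $G_j\in\Al_j$.}
For $j\in J$, take the coefficient of $y_j\prod_{i\in J}y_i$ in the commutator with \eqref{TJ}. It gives $[G_j,\TT_J(u)]=0$. In particular, $G_j$ commutes with $M_j(u)$, and with $\widetilde M_i(u)$ for $i\ne j$. By \eqref{updown}, it is raising for each $\sigma_i$ with $i\ne j$. Its off-diagonal entries therefore strictly lower $s(\sigma_j)$.

Grade $\V$ by $\sigma_j$. Then $\overline{G_j}$ is diagonal. Both $G_j$ and $\widetilde M_i(u)$ are lowering, so their grade-preserving parts commute. Hence the diagonal of $G_j$ is invariant under all exchanges avoiding $j$. By (C1) it depends only on $\sigma_j$, and Lemma~\ref{le:tri} gives $G_j\in\Al_j$.

\smallskip
\emph{Step 2: merging the sites $2,\ldots,L$.}
Let $\rho:\V\to\V'$ be this merging, and grade both spaces by $\sigma_1$. Put
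\[
G_*=\sum_{j\ge2}t^{l_2+\cdots+l_{j-1}}G_j,
\]
and define $H_*(u)$ and $B_*$ in the same way. Repeated use of Lemma~\ref{le:merge}(b) gives $\rho H_1(u)=H'_1(u)\rho$ and $\rho H_*(u)=H'_2(u)\rho$. Hence $\Al_1$ and $H_*(u)$ preserve the graded subspace $\ker\rho$. We claim that $G_*$ does too.

Let $Z=\rho G_*|_{\ker\rho}$. The hypothesis gives $[H_1(u),G_*]=[G_1,H_*(u)]$, and the right side preserves $\ker\rho$. Therefore $M'_1(u_0)Z=ZM_1(u_0)$. By Lemma~\ref{le:tri}, it suffices to show $\overline Z=0$.

The hypothesis also gives $[G_*,B_*]=0$. Both matrices are raising, so $\overline{G_*}$ and $\overline{B_*}$ commute. On each grade, $\overline{B_*}$ has nonnegative off-diagonal entries and is irreducible by (C1). It has constant column sums there, because $\rho B_*=B'_2\rho$. By the Perron--Frobenius theorem, the covector $(1,\ldots,1)$ spans one of its left eigenspaces. Hence $\overline{G_*}$ also has constant column sums on each grade. This means $\overline Z=0$.

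\smallskip
\emph{Step 3: conclusion.}
The pair $G_1,G_*$ descends to $\V'$ and satisfies the hypothesis of Proposition~\ref{pr:two}. An element of $\Al_1$ is determined by its diagonal, and hence by the matrix it induces on $\V'$. Thus $G_1-\varphi(H_1(u))$ is scalar for some $\varphi$. Subtracting $H_\varphi$ and a multiple of $x_1^{-1}\Id$, we may assume $G_1=0$.

Let $j\ne1$. The coefficient of $y_1y_j$ now gives $[G_j,M_1(u)]=0$. So $G_j$ is both lowering and raising for $\sigma_1$, and it preserves $\sigma_1$. Any step $c\to c-\ee_h+\ee_{h-1}$ between possible states of site $j$ can be realized by an exchange with site $1$ in some configuration. The corresponding entry of $G_j$ is zero. By \eqref{cover} and (C2), the diagonal of $G_j$ is constant. Since $G_j\in\Al_j$, it is scalar.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

The matrices in (i) commute with the transfer matrices by \eqref{com} and Lemma~\ref{le:sym}. Conversely, suppose that $G(x)$ does. The coefficient of $z$ in \eqref{TJ} gives
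\[
\sum_{i,j}x_i^{-1}[G_j(x_j),M_i(u)]=0 .
\]
Fix $i\ne j$. Take the difference of this identity between $x_i=\frac12$ and $x_i=1$, and then between a general $x_j$ and $x_j=1$. Only the terms depending on both variables survive:
\[
[G_j(x_j)-G_j(1),M_i(u)]+(x_j^{-1}-1)\,[G_i(\tfrac12)-G_i(1),M_j(u)]=0 .
\]
Thus $[G_j(x_j),M_i(u)]$ is an affine function of $1/x_j$. In the same way, the coefficient of $z^{L-1}$ shows that $[G_j(x_j),\widetilde M_i(u)]$ is an affine function of $x_j$.

Suppose that a matrix commutes with $M_i(u)$ and $\widetilde M_i(u)$ for all $u$ and all $i\ne j$. By \eqref{updown} it preserves each such $\sigma_i$, so it is diagonal. Its diagonal is invariant under all exchanges, so it is scalar. Hence these commutators determine a matrix linearly modulo scalars. It follows that, modulo scalars,
\[
G_j(x_j)=x_j^{-1}G_j^++G_j^0+x_jG_j^-
\]
with constant matrices $G_j^\pm,G_j^0$.

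Since $T^k(\lambda z|\lambda x)=T^k(z|x)$, the three homogeneous parts of $G(x)$ commute with the transfer matrices separately. The constant part commutes with every $\TT_J(u)$, and so is scalar. Proposition~\ref{pr:lin} applies to $\sum_jx_j^{-1}G_j^+$. By Lemma~\ref{le:sym}, its mirror version applies to $\sum_jx_jG_j^-$. This gives the form in (i).

For uniqueness, the column sums determine $\gamma$, and homogeneity separates $H_\varphi$ from $H^\vee_\psi$. Suppose $H_\varphi=0$. For $1\le h\le n$, merge all species $<h$ into one and all species $\ge h$ into another. The merged system has $H'_o(u)=uB'_o\ne0$. So Lemma~\ref{le:merge}(a) shows that $\varphi$ annihilates $u\Delta(u)/(1-ut^{K_h})$. These $n$ polynomials form a basis of $\PP$, whence $\varphi=0$. The same argument applies to $\psi$.

Finally, $G(x)$ has zero column sums if and only if $\gamma=0$. Each off-diagonal entry is a linear combination of $x_1^{\pm1},\ldots,x_L^{\pm1}$. It is nonnegative for all positive $x$ if and only if all its coefficients are nonnegative. By \eqref{wt} and \eqref{MH}, these are the conditions \eqref{ineq} for $\varphi$ and their mirror versions for $\psi$. This proves (ii). \qed

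\section{Stationary distribution}\label{sec:stat}

The Markov matrix $\HH_1=\sum_ox_o^{-1}B_o$ is irreducible by (C1). Let $|\pi\rangle=\sum_\sigma\pi(\sigma|x;t)|\sigma\rangle$ be its stationary distribution, which is a rational function of $x$ and $t$. Let $\langle\Omega|$ be the covector with all entries equal to $1$.

Let $A_0(z),\ldots,A_n(z)$ be the $t$-oscillator operators of \cite{KOS24}, in the convention of \cite[Sec.~6]{AK26}. For a local state $c$ of capacity $l$, one sets
\begin{equation}\label{Ac}
A_c(z)=\sum A_{h_1}(t^{l-1}z)A_{h_2}(t^{l-2}z)\cdots A_{h_l}(z),
\end{equation}
summed over the words $h_1\cdots h_l$ with content $c$. We use the following result \cite[Prop.~29, Rem.~34]{AK26}. At constant capacity, the numbers $\Tr(A_{\sigma_1}(x_1)\cdots A_{\sigma_L}(x_L))$ are positive and form an eigenvector of $T^1(z)$ with eigenvalue $\Lambda^1(z)$.

\begin{theorem}\label{th:stat}
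For arbitrary capacities, the following hold.
\begin{itemize}
\item[(i)] For $0\le k\le n+1$,
\[
T^k(z)|\pi\rangle=\Lambda^k(z)|\pi\rangle,\qquad\langle\Omega|T^k(z)=\Lambda^k(z)\langle\Omega| .
\]
Moreover, $\pi$ is stationary for every Markov matrix in Theorem~\ref{th:main}.
\item[(ii)] $\pi(\sigma|x;t)$ is proportional to $\Tr\bigl(A_{\sigma_1}(t^{1-l_1}x_1)\cdots A_{\sigma_L}(t^{1-l_L}x_L)\bigr)$.
\item[(iii)] If $\widehat\sigma$ is obtained from $\sigma$ by $h\mapsto n-h$, then $\pi(\sigma|x;t)=\pi(\widehat\sigma|x^{-1};t^{-1})$ as rational functions.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The vectors $|\pi\rangle$ and $\langle\Omega|$ span the right and left kernels of $\HH_1$. They are therefore eigenvectors of every matrix commuting with $\HH_1$, with equal eigenvalues because $\langle\Omega|\pi\rangle=1$. This proves stationarity. It also shows that $T^k(z|x)$ has constant column sums for all $x$, and hence so does each $\TT_J(u)$.

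To compute this sum, choose $\sigma$ with the $l_J$ smallest particles in $J$. By Lemma~\ref{le:T}, the column of $\sigma$ contains only the diagonal entry $\mu(\sigma_J;u)$. The exponents $K_h+\sigma_{J,h}$ are $K_1,\ldots,K_n$ and $l_J$ in some order. So the sum is $(1-ut^{l_J})\Delta(u)$. Substituting it into \eqref{TJ} gives \eqref{Lam}.

(ii) At capacity one, the quoted result shows that $\HH_1$ annihilates the vector of traces, which proves the claim. In general, replace site $j$ by $l_j$ consecutive sites of capacity one, with inhomogeneities $x_j,t^{-1}x_j,\ldots,t^{1-l_j}x_j$. By Lemma~\ref{le:merge}(b), merging these blocks intertwines the two matrices $\HH_1$. It therefore maps one stationary distribution to the other. By \eqref{Ac}, the sum over the words in block $j$ produces $A_{\sigma_j}(t^{1-l_j}x_j)$.

(iii) Part (i) is an identity of rational functions, so it holds for $(\widehat\mm,x^{-1},t^{-1})$. By \eqref{conj}, the numbers $\pi(\widehat\sigma|x^{-1};t^{-1})$ form an eigenvector of $T^1(z|x;t)$. They sum to $1$, so pairing with $\langle\Omega|$ shows that the eigenvalue is $\Lambda^1(z)$. This vector is thus annihilated by $\HH_1$, and equals $|\pi\rangle$.
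\end{proof}

The distribution $\pi$ is unchanged by a common rescaling of the $x_j$. At constant capacity, parts (i) and (ii) therefore give the eigenvalue formula assumed in \cite[Sec.~7.1]{AK26}. Part (iii) is the normalized form of \cite[Conj.~39]{AK26}. Multiplying it by the corresponding identity for the sums of the traces, which is \cite[Cor.~38]{AK26}, yields that conjecture as stated.

\end{document}
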